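\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\KU}{\mathrm{KU}}
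\newcommand{\ku}{\mathrm{ku}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\unit}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hA}{\widehat A}

\begin{document}

\title[The Brauer group of equivariant K-theory]{The Brauer group of
equivariant K-theory for cyclic groups of odd prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brauer group of $G$-equivariant complex K-theory is finite
for every finite $p$-group~$G$, and we compute it when $G$ is cyclic and $p$
is odd. For $G=\Z/p^2$ it has $p$-torsion if and only if $p$ is an irregular
prime.
\end{abstract}

\subjclass[2020]{19L47, 16K50, 55P91, 11R18}
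\keywords{Equivariant K-theory, Azumaya algebra, Brauer group, cyclotomic field}

\maketitle

\section{Introduction and results}

Let $G$ be a finite group. Equivariant complex K-theory is represented by a
commutative ring $\KU_G$ in genuine $G$-spectra~\cite{Sch18}, and its modules
form a symmetric monoidal stable $\infty$-category. The usual twists of
equivariant K-theory~\cite{AS04} give invertible modules, that is, elements
of the Picard group. One categorical level higher lies the Brauer group
$\Br(\KU_G)$ of Azumaya algebras up to Morita equivalence. Derived Brauer
groups of this kind were introduced by To\"en~\cite{Toe12} and by Baker,
Richter and Szymik~\cite{BRS12}.

Over a connective ring spectrum, every Azumaya algebra is \'etale locally
trivial, and this reduces the Brauer group to \'etale
cohomology~\cite{Toe12,AG14}. The proof does not apply to periodic rings. For
these, Gepner and Lawson~\cite{GL21} described the Azumaya algebras with
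projective homotopy groups, and Antieau, Meier and Stojanoska~\cite{AMS24}
studied the subgroup of locally trivial classes. Hopkins and
Lurie~\cite{HL17} found that the $K(n)$-local Brauer group of a Lubin--Tate
spectrum is much larger than algebra would predict. A group action adds
another potential source of classes, namely the homotopy coherent actions of
$G$ on the category of $\KU$-modules. There are uncountably many of these
already for $G=\Z/p$. We are not aware of a nontrivial group $G$ for which
$\Br(\KU_G)$ has been computed, or shown to be a torsion group.

This article treats groups of prime power order. Our first result is
qualitative.

\begin{Thm}[See Section~\ref{sec:comp}]\label{Thm:finite}
The group $\Br(\KU_G)$ is finite for every prime $p$ and every finite
$p$-group~$G$.
\end{Thm}

For cyclic groups we obtain the exact answer. Let $\zeta_{p^j}$ be a
primitive $p^j$-th root of unity, let $\Cl_j$ be the class group of
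$\Q(\zeta_{p^j})$, and put
\[
 O_j:=\Z[\zeta_{p^j},p^{-1}],\qquad F_j:=\Q_p(\zeta_{p^j}).
\]
For a finite \'etale commutative group scheme $M$ over $O_j$, write
\[
 \Sha(O_j,M):=\Ker\bigl(H^1_{\text{\'et}}(O_j,M)\longrightarrow
 H^1_{\text{\'et}}(F_j,M)\bigr).
\]

\begin{Thm}[See Section~\ref{sec:comp}]\label{Thm:main}
Let $G=\Z/p^k$ with $p$ an odd prime. Then geometric fixed points induce an
isomorphism
\[
 \Br(\KU_G)\;\cong\;\bigoplus_{j=1}^{k}\Hom(\Cl_j,\Z/2)\;\oplus\;
 \bigoplus_{j=1}^{k-1}\Sha(O_j,\mu_{p^{k-j}}).
\]
\end{Thm}

Recall that $p$ is \emph{irregular} if it divides the class number of
$\Q(\zeta_p)$.

\begin{Cor}\label{Cor:Kummer}
Let $p$ be an odd prime.
\begin{enumerate}[\rm(1)]
\item The group $\Br(\KU_{\Z/p})$ vanishes if and only if $\Q(\zeta_p)$ has
odd class number.
\item For $k\geq2$, the group $\Br(\KU_{\Z/p^k})$ has an element of order $p$
if and only if $p$ is irregular.
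\end{enumerate}
\end{Cor}

For example, the known class groups (see~\cite{Was97}) give
$\Br(\KU_{\Z/p})=0$ for $3\leq p\leq 23$ and $\Br(\KU_{\Z/29})\cong(\Z/2)^3$,
while the odd part of $\Br(\KU_{\Z/37^2})$ is $\Z/37$. None of these classes
is visible in Borel equivariant K-theory (Remark~\ref{Rem:Borel}).

The proof separates the prime $p$ from the others. After inverting $p$, the
category of $\KU_G$-modules breaks into pieces whose coefficient rings are
the Dedekind domains $O_j$, and their regularity makes the problem algebraic
(Sections~\ref{sec:Ded} and~\ref{sec:invert}). At $p$, the coefficient ring
is singular and we argue differently. We first show that a Brauer class is
determined there by the associated action of $G$ on the category of modules
over $p$-adic K-theory (Section~\ref{sec:perm}). The main step is then to
rule out almost all such actions (Section~\ref{sec:twists}). The actions that
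occur form a countable set, because $\KU_G$ has countable homotopy groups. On
the other hand, the $p$-adic Adams operations move an action through
uncountably many others unless its logarithm, in the sense of
Rezk~\cite{Rez06}, is zero. This leaves finitely many possibilities. For
cyclic groups of odd order they all come from $H^4(G;\Z)$, and we exclude the
nonzero ones because they would put too many roots of unity into~$F_k$.

We do not determine the group exactly when $p=2$ or when $G$ is not cyclic,
and we do not treat groups whose order has several prime factors; see
Remark~\ref{Rem:limits}.

\section{Azumaya algebras}\label{sec:Az}

In this section $\cC$ is a presentably symmetric monoidal stable
$\infty$-category which is compactly generated, and whose compact objects are
exactly the dualizable ones. We write $\cC^c$ for the subcategory of these.
Algebras are $E_1$-algebras and commutative rings are $E_\infty$-rings. For
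the basic Morita theory we refer to \cite{BRS12,AG14,GL21} and
\cite[\S2]{HL17}.

\begin{Def}
An object $M\in\cC^c$ is \emph{faithful} if $M\otimes-$ is conservative on
$\cC$, or equivalently if $M$ generates $\cC^c$ as a thick tensor ideal. An
algebra $A$ is \emph{Azumaya} if it is faithful and the action map
$A\otimes A^\op\to\End(A)$ is an equivalence. It is \emph{split} if
$A\simeq\End(M)$ for a faithful $M$. The \emph{Brauer group} $\Br(\cC)$
consists of the Azumaya algebras under tensor product, where $A$ and $B$ are
identified if $A\otimes B^\op$ is split. We write $\Br(R)$ for
$\Br(\Mod(R))$.
\end{Def}

\begin{Rem}\label{Rem:Morita}
The Brauer group is functorial for symmetric monoidal functors which preserve
colimits. Two Azumaya algebras have the same class if and only if their
module categories are $\cC$-linearly equivalent. In particular, suppose that
$X$ is a compact $A$-module which is a \emph{generator}, in the sense that
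the $\cC$-valued functor $\Hom_A(X,-)$ is conservative. Then $\End_A(X)$ is
Azumaya and has the same class as $A$. If $A\simeq\End(M)$, then
$M\otimes-\colon\cC\to\Mod_A(\cC)$ is an equivalence. Thus two splitting
modules of $A$ differ by an element of the Picard group $\Pic(\cC)$.
\end{Rem}

\begin{Lem}\label{Lem:countable}
Suppose that the homotopy category of $\cC^c$ is equivalent to a countable
category. Then $\Br(\cC)$ is countable.
\end{Lem}

\begin{proof}
We first check that an Azumaya algebra $A$ is compact in the category of
algebras. This is the argument of To\"en and Vaqui\'e~\cite{TV07} for smooth
and proper dg-algebras. Let $B$ be an algebra and $N$ an $A$-$B$-bimodule. If
$N$ is compact, then it is compact over $B$, because $A\in\cC^c$. For the
converse, note that $A$ is a compact module over
$A\otimes A^\op\simeq\End(A)$. So it lies in the thick subcategory generated
by the bimodules $A\otimes c\otimes A$ with $c\in\cC^c$, and
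$N=A\otimes_AN$ lies in the one generated by the $A\otimes c\otimes N$. These
are compact bimodules if $N$ is compact over $B$. It follows that the space
of algebra maps $A\to B$ is the fibre, over the free module $B$, of the
forgetful map from the space of compact bimodules to the space of compact
$B$-modules. Both spaces commute with filtered colimits in $B$. Hence $A$ is
compact.

Thus $A$ is a retract of a \emph{finite cell algebra}, meaning one obtained
by finitely many pushouts from free algebras on objects of $\cC^c$. Call
$X\in\cC$ countable if $[c,X]$ is countable for all $c\in\cC^c$. The
countable objects are those built from $\cC^c$ by countable colimits, so they
are closed under tensor products. Free algebras on countable objects are
therefore countable, and the bar resolution by free algebras shows that
pushouts of countable algebras are countable. By induction on the number of
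cells, the mapping spaces between finite cell algebras have countably many
components and countable homotopy groups, and there are countably many finite
cell algebras. Finally, a retract is the mapping telescope of the
corresponding endomorphism, so it is determined by the homotopy class of that
endomorphism.
\end{proof}

\begin{Rem}\label{Rem:br}
For a commutative ring spectrum $R$, the $R$-linear categories $\Mod(A)$ with
$A$ Azumaya form an infinite loop space $\br(R)$; see \cite{AG14,GL21}. We
use the same symbol for the associated connective spectrum. Its loop space is
the Picard space of $R$. Thus
\[
 \pi_0\br(R)=\Br(R),\qquad \pi_1\br(R)=\Pic(R),\qquad
 \tau_{\geq2}\br(R)=\Sigma^2\gl R .
\]
The assignment $A\mapsto\Mod(A)$ is a map to $\br(R)$ from the space of
Azumaya algebras. Its fibre over a category is the space of compact
generators of that category.
\end{Rem}

\begin{Lem}\label{Lem:hW}
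Let a finite group $W$ act on a commutative ring spectrum $R$ in which $|W|$
is invertible. Then $\Br(\Mod(R)^{hW})\cong\pi_0\bigl(\br(R)^{hW}\bigr)$.
This group has a filtration whose three layers are subquotients of
\[
 \Br(R),\qquad H^1(W;\Pic(R)),\qquad H^2(W;(\pi_0R)^\times).
\]
\end{Lem}

\begin{proof}
Every object of $\Mod(R)^{hW}$ is a retract of an induced one. So it is
compact, or faithful, if and only if its underlying $R$-module is. An Azumaya
algebra $A$ in this category is therefore a homotopy fixed point in the space
of Azumaya $R$-algebras, and it determines a point of $\br(R)^{hW}$. A path
to the base point is an equivariant equivalence $\Mod(A)\simeq\Mod(R)$, and
the image of $A$ under it splits $A$. Conversely, a point of $\br(R)^{hW}$ is
a category with a semilinear action of $W$. Inducing a compact generator
gives an equivariant compact generator, whose endomorphism algebra represents
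the given point. This proves the isomorphism. The filtration comes from the
Postnikov tower, since $\pi_i\br(R)$ is a $\Z[|W|^{-1}]$-module for
$i\geq3$.
\end{proof}

\section{Coefficients in a Dedekind domain}\label{sec:Ded}

Throughout this section, $R$ is a commutative ring spectrum with
$\pi_*R=O[\beta^{\pm1}]$, where $|\beta|=2$ and $O$ is a Dedekind domain or a
field. As $O$ is hereditary, an $R$-module is determined by its homotopy
groups, and every direct sum decomposition of these is realized by a
decomposition of the module.

\begin{Prop}\label{Prop:torsionfree}
Every class in $\Br(R)$ contains an algebra whose homotopy groups are
projective over~$O$.
\end{Prop}

\begin{proof}
For an Azumaya algebra $A$, let $T_*\subset\pi_*A$ be the ideal of
$O$-torsion elements. Choose $A$ in the given class so that $T_0$ has minimal
length. We will show that $T_*$ is nilpotent, and then that it is zero.

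If $T_0$ contains an element which is not nilpotent, then it contains an
idempotent $e\neq0$, by finite length. The right module $X=(1-e)A$ has the
same rank as $A$, so it is faithful over $R$. Hence $A$ lies in the thick
subcategory generated by the induced module $X\otimes A$. The Azumaya
condition identifies the free bimodule $A\otimes A$ with $A^\vee\otimes A$,
so $X\otimes A\simeq A^\vee\otimes X$ as right $A$-modules. Thus $X$ is a
generator, and $(1-e)A(1-e)$ contradicts the choice of $A$. So $T_0$ is a nil
ideal of a noetherian ring, and $T_0^m=0$ for some $m$. By the pigeonhole
principle, a product of $2m$ homogeneous elements contains $m$ consecutive
blocks of even degree. Therefore $T_*^{2m}=0$.

Suppose that $T_*\neq0$. After localizing, we may assume that $O$ is a
discrete valuation ring with uniformizer $\varpi$. Let $r\geq1$ be minimal
such that $O/\varpi^r$ is a summand of some $\pi_iA$. Put
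$\bar R:=R/\varpi^r$, and let $Q\colon\bar R\to\Sigma R\to\Sigma\bar R$ be
the Bockstein map. By \cite[\S3]{Str99}, $\bar R$ has an associative unital
product $\mu$ in the homotopy category of $R$-modules, $Q$ is a derivation
for it, and the opposite product is
\begin{equation}\label{eq:opp}
 \mu+v\,\mu\circ(Q\otimes Q)\qquad\text{for some }v\in\pi_2\bar R .
\end{equation}
Write $\bar R_*M:=\pi_*(M\otimes\bar R)$. By the choice of $r$, the ring
$\bar A:=\bar R_*A$ is a finitely generated free module over
$\bar R_*=(O/\varpi^r)[\beta^{\pm1}]$, and $I:=Q(\bar A)$ contains a member
of a basis. Since $\bar R_*$ is self-injective, $\bar A$ is both flat and
injective. So for compact $N$ the natural maps
\[
 \bar A\otimes_{\bar R_*}\bar R_*N\to\bar R_*(A\otimes N),\qquad
 \bar R_*\Hom(N,A)\to\Hom_{\bar R_*}(\bar R_*N,\bar A)
\]
are transformations of (co)homology theories. They are bijective for $N=R$,
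hence for $N=A$. The Azumaya condition now says that
$\bar A\otimes_{\bar R_*}\bar A\to\End_{\bar R_*}(\bar A)$ is bijective.
By~\eqref{eq:opp}, this map sends $a\otimes b$ to an operator of the form
\begin{equation}\label{eq:operators}
 x\longmapsto\pm\,axb\,\pm\,v\,a\,Q(x)\,Q(b).
\end{equation}

The submodule $I$ lies in the image of $T_*$, so $I^{2m}=0$. The Leibniz rule
gives $I\bar A\subseteq\bar AI$. Therefore $J:=\bar AI$ is a nilpotent
two-sided ideal. It is preserved by the operators~\eqref{eq:operators}, and
hence by all linear endomorphisms of $\bar A$. As it contains a member of a
basis, $J=\bar A$. This is absurd.
\end{proof}

Let $\BW(O)$ be the Brauer--Wall group of $\Z/2$-graded Azumaya $O$-algebras.
These are the same as graded Azumaya algebras over $O[\beta^{\pm1}]$.

\begin{Cor}\label{Cor:BW}
There are natural isomorphisms $\Br(R)\cong\BW(O)$ and
$\Pic(R)\cong\Z/2\times\Pic(O)$.
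\end{Cor}

\begin{proof}
By \cite[\S3]{GL21}, every graded Azumaya $\pi_*R$-algebra is the homotopy
ring of an Azumaya $R$-algebra, which is unique up to equivalence. This
defines a homomorphism $\BW(O)\to\Br(R)$. It is surjective by
Proposition~\ref{Prop:torsionfree} and the K\"unneth formula. If $M$ is
compact and $\pi_*M$ has torsion, then $M$ has a torsion summand, and so
$\pi_*\End(M)$ has torsion. Hence an algebra with projective homotopy groups
can only be split by a module with projective homotopy groups. This gives
injectivity and, applied to the algebra $R$, the description of $\Pic(R)$.
\end{proof}

\begin{Rem}\label{Rem:Small}
By~\cite{Sma71}, the group $\BW(O)$ has a natural filtration whose layers,
from the bottom, are $\Br(O)$, $H^1_{\text{\'et}}(O,\Z/2)$ and a subgroup of
$\Z/2$ which records the parity. The middle layer has a natural pointed
section. It sends a quadratic \'etale algebra $O'$ with involution
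$a\mapsto\bar a$ to $O'\oplus O'y$, where $y$ is odd, $y^2=1$ and
$ya=\bar ay$. We will use that $\BW(\Z)=0$ and that $\BW(\Z_p)$ is finite.
\end{Rem}

\begin{Cor}\label{Cor:cyclicW}
Let $W=\Z/m$ act trivially on $R$, where $m$ is odd and invertible in $O$.
Then, naturally in~$R$,
\[
 \Br(\Mod(R)^{hW})\cong\BW(O)\oplus H^1_{\text{\rm\'et}}(O,\mu_m).
\]
\end{Cor}

\begin{proof}
By Lemma~\ref{Lem:hW}, the left side is the sum of $\Br(R)$ and the group of
pointed homotopy classes of maps $BW\to\br(R)$. Neither the summand
$\Z/2\subset\Pic(R)$ nor the groups $\pi_i\br(R)$ with $i\geq3$ contribute to
the latter. So it is the group of monoidal functors, up to isomorphism, from
$W$ to the groupoid of invertible $O$-modules. Such a functor amounts to an
invertible module $P$ with an isomorphism $P^{\otimes m}\cong O$, that is, to
a $\mu_m$-torsor.
\end{proof}

\section{Inverting the order of the group}\label{sec:invert}

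From now on, $G$ is a finite $p$-group.

\begin{Not}
We write $\cC$, $\cC[p^{-1}]$, $\hC$ and $\hC[p^{-1}]$ for the categories of
modules in genuine $G$-spectra over $\KU_G$, $\KU_G[p^{-1}]$,
$(\KU_G)^\wedge_p$ and $(\KU_G)^\wedge_p[p^{-1}]$, respectively. All four
satisfy the standing assumptions of Section~\ref{sec:Az}. The first one also
satisfies the hypothesis of Lemma~\ref{Lem:countable}, because finite
$G$-sets have finitely generated equivariant K-groups.
\end{Not}

\begin{Lem}\label{Lem:MV}
Consider the homomorphism $\Br(\cC)\to\Br(\cC[p^{-1}])\times\Br(\hC)$.
\begin{enumerate}[\rm(1)]
\item Its image consists of all pairs which agree in $\Br(\hC[p^{-1}])$.
\item Its kernel embeds in the cokernel of
$\Pic(\cC[p^{-1}])\times\Pic(\hC)\to\Pic(\hC[p^{-1}])$.
\end{enumerate}
\end{Lem}

\begin{proof}
Base change gives a symmetric monoidal equivalence
\[
 \cC\;\simeq\;\cC[p^{-1}]\times_{\hC[p^{-1}]}\hC .
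\]
Indeed, its right adjoint sends $(M_1,M_2)$ to $M_1\times_{M_2[p^{-1}]}M_2$,
and the unit and counit are equivalences both modulo $p$ and after inverting
$p$. Hence algebras and their modules may be glued, and being Azumaya may be
checked in the two factors.

(1) Let $A_1\in\cC[p^{-1}]$ and $B\in\hC$ be Azumaya algebras with the same
class over $\hC[p^{-1}]$. Then the base change of $A_1$ is the endomorphism
algebra of a compact generator $N$ of the $B[p^{-1}]$-modules. By the
Neeman--Thomason theorem~\cite{Nee92}, there is a compact $B$-module $X$ with
$X[p^{-1}]\simeq N\oplus\Sigma N$. The module $X\oplus B/p$ is a generator.
Its endomorphism algebra can be glued to
$A_1\otimes\End(\unit\oplus\Sigma\unit)$, and the result represents the given
pair.

(2) Let $A$ be split by $M_1$ over $\cC[p^{-1}]$ and by $M_2$ over $\hC$.
Over $\hC[p^{-1}]$ these two $A$-modules differ by an invertible object. By
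Remark~\ref{Rem:Morita}, its class in the cokernel is independent of the
choices, and it is multiplicative in $A$. This class vanishes if and only if
$M_1$ and $M_2$ can be chosen so as to glue, that is, if and only if $A$ is
split.
\end{proof}

\begin{Rem}\label{Rem:split}
Once $|G|$ is inverted, geometric fixed points give a symmetric monoidal
equivalence between $G$-spectra and the product, over the conjugacy classes
of subgroups $C$, of the categories of spectra with an action of the Weyl
group $W_C$; see \cite[App.~A]{GM95} and~\cite{Wim19}. The ring
$R_C:=\Phi^C\KU_G[p^{-1}]$ vanishes unless $C$ is cyclic. If $C$ is cyclic of
order $p^j$, then $\pi_*R_C=O_j[\beta^{\pm1}]$; see \cite[\S7.7]{tD79}.
Completion at $p$ tensors all representation rings with $\Z_p$, so the
corresponding ring $L_C$ for $(\KU_G)^\wedge_p[p^{-1}]$ has homotopy ring
$F_j[\beta^{\pm1}]$. Thus
\[
 \cC[p^{-1}]\simeq\prod_{(C)\text{ cyclic}}\Mod(R_C)^{hW_C},\qquad
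 \hC[p^{-1}]\simeq\prod_{(C)\text{ cyclic}}\Mod(L_C)^{hW_C}.
\]
The group $W_C$ acts on $R_C$ by automorphisms of an \'etale
$\KU[p^{-1}]$-algebra. Such an action is determined by its effect on $\pi_0$
\cite[\S7.5]{Lur17}. So for abelian $G$ the actions on $R_C$ and on
$L_C=R_C\otimes_{\KU}\KU^\wedge_p$ are compatibly trivial.
\end{Rem}

\begin{Prop}\label{Prop:generic}
The groups $\Br(\cC[p^{-1}])$ and $\Pic(\hC[p^{-1}])$ are finite, and
$\Br(\hC[p^{-1}])$ is a torsion group. If $G=\Z/p^k$ with $p$ odd, then
$\Pic(\cC[p^{-1}])\to\Pic(\hC[p^{-1}])$ is surjective, and the kernel of
$\Br(\cC[p^{-1}])\to\Br(\hC[p^{-1}])$ is
\[
 \bigoplus_{j=1}^k\Sha(O_j,\Z/2)\oplus\Sha(O_j,\mu_{p^{k-j}}).
\]
\end{Prop}

\begin{proof}
The field $\Q(\zeta_{p^j})$ has a single place over $p$ and at most one real
place. By class field theory, $\Br(O_j)$ therefore has order at most two and
injects into $\Br(F_j)$. The groups $H^1_{\text{\'et}}(O_j,\Z/2)$ and
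$\Pic(O_j)$ are finite, $O_j^\times$ is finitely generated, and $\BW(F_j)$ is
a torsion group. The two general claims on Brauer groups now follow from
Lemma~\ref{Lem:hW}, Corollary~\ref{Cor:BW} and Remark~\ref{Rem:Small}. The
Picard group of $\Mod(L_C)^{hW_C}$ is built from $\Z/2$ and
$H^1(W_C;F_j^\times)$. The latter is finite, since $F_j^\times$ is built from
$\Z$, a finite group and a finitely generated $\Z_p$-module.

Now let $G=\Z/p^k$ with $p$ odd. An invertible object of $\Mod(L_C)^{hW_C}$
is a shift of a character $W_C\to F_j^\times$. The roots of unity of
$p$-power order in $F_j$ lie in $O_j$, so this object is defined over $R_C$.
By Remark~\ref{Rem:Small} and the injectivity of $\Br(O_j)\to\Br(F_j)$, the
kernel of $\BW(O_j)\to\BW(F_j)$ embeds in $\Sha(O_j,\Z/2)$. The natural
pointed section shows that the embedding is onto. Corollary~\ref{Cor:cyclicW}
then gives the stated sum with an additional term for $j=0$. That term is
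zero. Indeed, a quadratic field which is unramified outside $p$ must ramify
at $p$, and $H^1_{\text{\'et}}(\Z[p^{-1}],\mu_{p^k})\cong\Z/p^k$ is detected
by the $p$-adic valuation.
\end{proof}

\section{Generation by permutation modules}\label{sec:perm}

Let $K:=\KU^\wedge_p$. Since $G$ is a $p$-group, the Atiyah--Segal completion
theorem~\cite{AS69} gives
\[
 (\KU_G)^\wedge_p\simeq F(EG_+,K),\qquad
 K^*(BG)=(\mathrm R(G)\otimes\Z_p)[\beta^{\pm1}].
\]
So the compact objects of $\hC$ are Borel complete, and $\hC^c$ embeds fully
faithfully in
\[
 \cD_G:=\Fun(BG,\Perf(K)).
\]
Its image is the thick subcategory $\cP_G$ generated by the permutation
modules $K[G/H]$. We need to know that this is everything. Generation
statements of this kind go back to Treumann and Mathew~\cite{Tre15}; we give
a full proof of the one that we use.

Recall that in the Verdier quotient of $\cD_G$ by the thick subcategory
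generated by $K[G]$, the mapping spectra are the Tate spectra
$\Hom(U,V)^{tG}$ (see \cite[\S I.3]{NS18}). The same holds over any other
commutative ring spectrum.

\begin{Lem}\label{Lem:orderp}
If $G$ has order $p$, then $\cP_G=\cD_G$.
\end{Lem}

\begin{proof}
Write $\ku:=\tau_{\geq0}K$. For $V\in\cD_G$, the connective cover $U$ of $V$
has finitely generated homotopy over the regular ring $\Z_p[\beta]$. So
$U\in\Fun(BG,\Perf(\ku))$ and $V=U\otimes_{\ku}K$. It suffices to show that
$U$ is built from the unit in the Verdier quotient by the thick subcategory
generated by $\ku[G]$.

If $X$ is a bounded below $\ku$-module with an action of $G$, then $X^{hG}$
and $X_{hG}$ are $\beta$-complete, and hence so is $X^{tG}$. We have
$\pi_*\ku^{tG}=\Z_p[\zeta_p][t^{\pm1}]$, where $|t|=-2$ and
$\beta t=\zeta_p-1$. The homotopy groups of $U^{tG}/\beta=(U/\beta)^{tG}$ are
finite. By completeness, $\pi_*U^{tG}$ is finitely generated over this graded
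principal ideal domain. So $U^{tG}$ is a finite cell module over $\ku^{tG}$,
and in the quotient category we may form the cone $Y$ of the counit
$U^{tG}\otimes_{\ku^{tG}}\unit\to U$. It satisfies $Y^{tG}=0$.

Thus $Y/\beta$ is a bounded complex of finitely generated $\Z_p[G]$-modules
with vanishing Tate cohomology. It is perfect, because a high syzygy is a
cohomologically trivial lattice and hence projective \cite[\S VI.8]{Bro82}.
So $\End(Y)^{tG}/\beta=\End_{\Z_p}(Y/\beta)^{tG}=0$. By completeness
$\End(Y)^{tG}=0$, which means that $Y$ vanishes in the quotient category.
\end{proof}

If $G$ is abelian, then each $g\in G$ acts on the objects of $\cD_G$ by a
natural and monoidal automorphism, which we also denote by~$g$.

\begin{Lem}\label{Lem:circle}
Let $G=\langle\sigma\rangle$ be cyclic of order $n=p^k>1$, and let
$V\in\cD_G$. Then the fibre of $\sigma^p-1\colon V\to V$ belongs to~$\cP_G$.
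\end{Lem}

\begin{proof}
Let $H=\langle\sigma^p\rangle$ and let $\T$ be the circle group. Embed $G$ in
$\widetilde G:=\T\times G/H$ by $\sigma\mapsto(e^{2\pi i/n},\sigma H)$, and
let $\widetilde V$ be the coinduction of $V$ to $\widetilde G$. The quotient
$\widetilde G/G$ is a circle, and the map $\widetilde G/G\to BG$ sends a
generator of its fundamental group to $\sigma^p$. Since $\widetilde G$ is
abelian, it follows that the restriction of $\widetilde V$ to $G$ is the
fibre of $\sigma^p-1$.

Put $S:=K^{B\T}$. Then $\pi_0S=\Z_p[[x]]$, where $1+x$ is the standard
character. By the Thom isomorphism, the cone of $x$ on the unit of
$\Fun(B\T,\Mod(K))$ is the object coinduced from the trivial group. Consider
the $S$-module with $G/H$-action
\[
 M:=\widetilde V^{h\T}\simeq V^{hH}.
\]
By the preceding observation, $M\otimes_SK=M/x$ is the underlying module of
$\widetilde V$. This has two consequences.

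First, $M$ is $x$-complete and $M/x$ is perfect over $K$, so the homotopy
groups of $M$ are finitely generated over $\Z_p[[x]]$. This ring acts through
$K^0(BH)$, so they are finitely generated over $\Z_p$. Hence $M$ lies in
$\cD_{G/H}$, which equals $\cP_{G/H}$ by Lemma~\ref{Lem:orderp}.

Second, the counit $M\otimes_S\unit\to\widetilde V$ is an equivalence. Let
$K[x]\to S$ be the map from the free algebra on $x$. Since
$S\otimes_{K[x]}K\simeq K$, the map
$M\otimes_{K[x]}\unit\to M\otimes_S\unit$ is an equivalence on underlying
modules, and so an equivalence. Its source is the cone of the endomorphism
$x\otimes1-1\otimes x$ of the inflation of $M$. Inflation preserves
permutation modules, so the restriction of $\widetilde V$ to $G$ lies
in~$\cP_G$.
\end{proof}

\begin{Prop}\label{Prop:perm}
For every finite $p$-group $G$ we have $\cP_G=\cD_G$.
\end{Prop}

\begin{proof}
The ring $K^{tG}$ is rational \cite[\S19]{GM95}. So $\End(V/p)^{tG}=0$, and
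$V/p\in\cP_G$, for all $V\in\cD_G$. We may therefore invert $p$ in the
morphism groups of $\cD_G$, complete under idempotents, and show that the
resulting category equals the thick subcategory $\cP'_G$ generated by the
permutation modules.

The endomorphism ring $\mathrm R(G)\otimes\Q_p$ of the unit is a product of
fields, one for each conjugacy class of cyclic subgroups $C\leq G$.
Accordingly $V=\bigoplus_{(C)}V_C$. The composite
$\unit\to K[G/C]\to\unit$ is the permutation character of $G/C$, which is
invertible in the factor of $C$. So $V_C$ is a retract of the object induced
from its restriction to $C$. That restriction lies in the factor belonging to
$C$ itself. Hence we may assume that $G=\langle\sigma\rangle$ is cyclic of
order $n=p^k>1$, and we need only consider $V_G$.

The field acting on $V_G$ is $F_k$, which contains the $n$-th roots of unity.
So $V_G=\bigoplus_{\xi^n=1}V_\xi$, with $\sigma$ acting on $V_\xi$ by $\xi$.
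If $\xi^p=1$, then $V_\xi$ is a summand of the fibre of $\sigma^p-1$, and it
lies in $\cP'_G$ by Lemma~\ref{Lem:circle}. Now $K[G/H]_G=0$ for $H\neq G$,
and the graded endomorphism ring of $\unit_G$ is a graded field. Therefore
such a $V_\xi$ is a finite sum of shifts of $\unit_G$, and $\sigma$ acts
trivially on it. This shows that $V_\xi=0$ for every $V$ and every $\xi$ of
order $p$.

If $\xi$ has order $p^{i+1}$, then $V_\xi^{\otimes p^i}$ is a summand of
$(V^{\otimes p^i})_{\xi^{p^i}}=0$. A dualizable object with a vanishing
tensor power is zero, so $V_\xi=0$. Only $\xi=1$ remains, and
$V_G\in\cP'_G$.
\end{proof}

\begin{Def}
An Azumaya algebra $B$ in $\hC$ has an underlying Azumaya $K$-algebra with an
action of $G$. We call the resulting homotopy class
$\tau(B)\in[BG,\br(K)]$ the \emph{twist} of~$B$.
\end{Def}

\begin{Cor}\label{Cor:twist}
The homomorphism $\tau\colon\Br(\hC)\to[BG,\br(K)]$ is injective.
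\end{Cor}

\begin{proof}
A null-homotopy of $\tau(B)$ gives an equivalence $B\simeq\End(V)$ with
$V\in\cD_G$. By Proposition~\ref{Prop:perm}, $V$ belongs to $\hC^c$. It is
faithful because $V\otimes V^\vee\simeq B$ is.
\end{proof}

\section{Which twists occur}\label{sec:twists}

The Bousfield--Kuhn functor provides an equivalence $L_{K(1)}\gl K\simeq K$
which is natural for automorphisms of the commutative ring $K$. By Rezk's
formula~\cite{Rez06}, the resulting \emph{logarithm} $\gl K\to K$ acts on
$\pi_{2i}$, for $i\geq1$, as multiplication by $1-p^{i-1}$. Bounded spectra
are $K(1)$-acyclic, so $K(1)$-localization also gives a natural map
$\ell\colon\br(K)\to\Sigma^2K$. It is an isomorphism on $\pi_i$ for $i\geq5$.
Let
\[
 \lambda\colon[BG,\br(K)]\longrightarrow K^2(BG)
 =(\mathrm R(G)\otimes\Z_p)\,\beta^{-1}
\]
be the induced homomorphism. Note that its target is torsion-free.

\begin{Lem}\label{Lem:kerlambda}
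The kernel of $\lambda$ is finite.
\end{Lem}

\begin{proof}
Let $E$ be the fibre of $\ell$. Then $\pi_iE=0$ for $i\geq5$. The group
$\pi_0E$ is contained in $\Br(K)\cong\BW(\Z_p)$, so it is finite. For
$1\leq i\leq4$, the group $\pi_iE$ is built from a finite group and a
finitely generated $\Z_p$-module. So all the groups $H^i(G;\pi_iE)$ are
finite, and hence so is $E^0(BG)$.
\end{proof}

We come to the main step. Write $\hA\in\hC$ for the base change of an Azumaya
$\KU_G$-algebra~$A$.

\begin{Prop}\label{Prop:log}
For every Azumaya $\KU_G$-algebra $A$ we have $\lambda(\tau(\hA))=0$.
\end{Prop}

\begin{proof}
Let $N$ be the kernel of $\Br(\hC)\to\Br(\hC[p^{-1}])$. For $b\in N$, the
pair $(0,b)$ comes from $\Br(\cC)$ by Lemma~\ref{Lem:MV}\,(1). So $N$ is
countable by Lemma~\ref{Lem:countable}.

For every $r\in\Z_p^\times$, the Adams operation $\psi^r$ is an automorphism
of the commutative ring $K$~\cite{GH04}, and hence of $F(EG_+,K)$. So it acts
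compatibly on $\hC$ and $\hC[p^{-1}]$, and it preserves $N$. Both $\tau$ and
$\lambda$ commute with it by naturality. If $r\equiv1$ modulo $|G|$, then
$\psi^r$ fixes $\mathrm R(G)\otimes\Z_p$, and therefore acts on $K^2(BG)$ as
multiplication by $r^{-1}$. Thus $\lambda\tau(N)$ is a countable subset of a
free $\Z_p$-module which is stable under uncountably many scalars. It must be
zero.

By Proposition~\ref{Prop:generic}, a nonzero multiple of the class of $\hA$
lies in $N$. The claim follows because $K^2(BG)$ is torsion-free.
\end{proof}

Complex line bundles define a map of spectra $\Sigma^2H\Z\to\gl\KU$ which is
an isomorphism on $\pi_2$. It induces an infinite loop map
$\iota\colon K(\Z,4)\to\br(K)$. The twists $\iota(\omega)$ with
$\omega\in H^4(G;\Z)$ have finite order, so the logarithm does not see them.
For cyclic groups we deal with them directly. The relation~\eqref{eq:spin}
used for this is modelled on the fusion rules of the twisted quantum double
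of a cyclic group~\cite{DPR90}.

\begin{Lem}\label{Lem:H4}
Let $G$ be cyclic of odd order $n=p^k$. Let $B$ be an Azumaya algebra in
$\hC$ with $\tau(B)=\iota(\omega)$ for some $\omega\in H^4(G;\Z)$. Then
$\omega=0$.
\end{Lem}

\begin{proof}
We may assume $n>1$. Choose a generator $\sigma$ of $G$. Let $q$ be the
character with $q(\sigma)=e^{2\pi i/n}$ and let $u:=c_1(q)$. Write
$\omega=au^2$ with $a\in\Z/n$.

Let $Z$ be the space of Azumaya $K$-algebras, so that $B$ is a point of
$\Map(BG,Z)$. Consider the fibration $\Map(BG,Z)\to\Map(BG,\br(K))$. By
Remark~\ref{Rem:br}, the loop space of its fibre at $B$ is the space of
equivariant automorphisms of the free $B$-module, that is, of units in
$B^{hG}$. So its homotopy sequence reads
\[
 K^0(BG)^\times\longrightarrow(\pi_0B^{hG})^\times\longrightarrow
 \pi_0\Aut(B)\longrightarrow\pi_1\Map(BG,\br(K)).
\]
Up to inversion, the first map is induced by the unit of $B$, and the second
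one sends an element to the corresponding inner automorphism.

The multiplication $m\colon BG\times BG\to BG$ gives a pointed map
$\rho\colon BG\to\Map(BG,Z)$, adjoint to $m^*B$. It sends the loop $\sigma$
to the natural automorphism $\sigma$ of $B$. The projection of $\rho$ to
$\Map(BG,\br(K))$ factors through the map
$\bar\rho\colon BG\to\Map(BG,K(\Z,4))$ adjoint to
\[
 m^*\omega=a\,(u^2\times1)+2a\,(u\times u)+a\,(1\times u^2).
\]
The target of $\bar\rho$ has $\pi_1=H^3(G;\Z)=0$ and $\pi_2=H^2(G;\Z)$.
Restrict to the $2$-skeleton $S^1\cup_ne^2$ of $BG$, and choose a
null-homotopy of $\bar\rho$ on $S^1$. It lifts the loop $\rho(\sigma)$ to the
fibre, and so produces a unit $s\in\pi_0B^{hG}$ which implements the
automorphism $\sigma$ of $B$. After this null-homotopy, the $2$-cell
represents the element $\pm2au$ of $\pi_2$, as we read off from the middle
term of $m^*\omega$. The map $\iota$ sends this element to the line bundle
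$q^{\pm2a}\in K^0(BG)^\times$. The $2$-cell is attached by a map of degree
$n$, and $\rho$ extends over it. Hence
\begin{equation}\label{eq:spin}
 s^n=q^{\pm2a}\cdot1\qquad\text{in }\pi_0B^{hG}.
\end{equation}

The natural automorphism $\sigma$ is the identity on the unit object, so it
acts trivially on $\pi_*B^{hG}=[\unit,B]_*$. Thus $s$ is central in
$\pi_*B^{hG}$, and remains so in the localization $\pi_*\Phi^GB[p^{-1}]$ of
this ring. Now $\Phi^GB[p^{-1}]$ is an Azumaya $L_G$-algebra. By the
K\"unneth formula, its homotopy ring is a graded Azumaya algebra over the
graded field $F_k[\beta^{\pm1}]$. In particular, it is nonzero and its centre
in degree zero is $F_k$. So $s$ becomes an element of $F_k$, while $q$
becomes a primitive $n$-th root of unity. By~\eqref{eq:spin}, $s$ is then a
root of unity of $p$-power order. All such roots in $F_k$ have order dividing
$n$. Hence $2a=0$ in $\Z/n$, and $a=0$ because $n$ is odd.
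\end{proof}

\begin{Prop}\label{Prop:vanish}
If $G$ is cyclic and $p$ is odd, then the map $\Br(\cC)\to\Br(\hC)$ is zero.
\end{Prop}

\begin{proof}
Let $A$ be an Azumaya $\KU_G$-algebra. The twist of $\hA$ comes from a map
$BG\to\br(\KU)$. By Corollary~\ref{Cor:BW}, the homotopy groups of $\br(\KU)$
in degrees $0,1,2,3$ are $0,\Z/2,\Z/2,0$. As $G$ has odd order, the map lifts
to
\[
 \tau_{\geq4}\br(\KU)\simeq\Sigma^4H\Z\oplus\tau_{\geq6}\br(\KU),
\]
where the splitting is provided by line bundles. So
$\tau(\hA)=\iota(\omega)+\tau'$, where $\omega\in H^4(G;\Z)$ and $\tau'$ is
the image of some $y\in[BG,\tau_{\geq6}\br(K)]$.

Since $\iota(\omega)$ has finite order, Proposition~\ref{Prop:log} gives
$\lambda(\tau')=0$. The logarithm identifies $\tau_{\geq6}\br(K)$ with
$\tau_{\geq6}\Sigma^2K$. The kernel of $[BG,\tau_{\geq6}\Sigma^2K]\to K^2(BG)$
is a quotient of $(\tau_{\leq4}\Sigma^2K)^{-1}(BG)$. This group vanishes
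because $H^i(G;\Z_p)=0$ for odd $i$. Hence $y=0$ and
$\tau(\hA)=\iota(\omega)$. Lemma~\ref{Lem:H4} shows that $\omega=0$, and then
$\hA$ is split by Corollary~\ref{Cor:twist}.
\end{proof}

\section{Computation of the Brauer group}\label{sec:comp}

It remains to put the two halves together.

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:finite}}]
By Corollary~\ref{Cor:twist} and Proposition~\ref{Prop:log}, the image of
$\Br(\cC)$ in $\Br(\hC)$ embeds in $\Ker\lambda$. This group is finite by
Lemma~\ref{Lem:kerlambda}. The groups $\Br(\cC[p^{-1}])$ and
$\Pic(\hC[p^{-1}])$ are finite by Proposition~\ref{Prop:generic}. So the
homomorphism in Lemma~\ref{Lem:MV} has finite image and finite kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:main}}]
The cokernel in Lemma~\ref{Lem:MV}\,(2) vanishes by
Proposition~\ref{Prop:generic}. Thus $\Br(\cC)$ is the group of pairs in
$\Br(\cC[p^{-1}])\times\Br(\hC)$ which agree in $\Br(\hC[p^{-1}])$. By
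Proposition~\ref{Prop:vanish}, the second entry of every such pair is zero.
Therefore
\[
 \Br(\KU_G)\cong\Ker\bigl(\Br(\cC[p^{-1}])\to\Br(\hC[p^{-1}])\bigr),
\]
and this kernel was computed in Proposition~\ref{Prop:generic}.

For $j\geq1$, the field $\Q(\zeta_{p^j})$ is totally complex. So
$\Sha(O_j,\Z/m)$ is the group of everywhere unramified characters of its
Galois group, with values in $\Z/m$, which split at the prime over $p$. That
prime is principal, so the splitting condition is automatic. Class field
theory gives
\begin{equation}\label{eq:CFT}
 \Sha(O_j,\Z/m)\cong\Hom(\Cl_j,\Z/m).
\end{equation}
The case $m=2$ yields the formula in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{Cor:Kummer}}]
Part (1) is the case $k=1$ of Theorem~\ref{Thm:main}. For (2), recall that
for $j\geq1$ the order of $\Cl_j$ is divisible by $p$ if and only if $p$ is
irregular \cite[Ch.~10]{Was97}. Over $O_j$ we have $\mu_p\cong\Z/p$. So
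by~\eqref{eq:CFT}, the group $\Sha(O_j,\mu_p)$ is nonzero exactly for
irregular $p$. In that case, the summand with $j=k-1$ in
Theorem~\ref{Thm:main} has an element of order $p$.

Suppose now that $p$ is regular. Compare the exact sequences
\[
 H^0(\mu_{p^{i-1}})\to H^1(\mu_p)\to H^1(\mu_{p^i})\to H^1(\mu_{p^{i-1}})
\]
over $O_j$ and over $F_j$. The first terms agree. The four lemma and
induction on $i$ show that $\Sha(O_j,\mu_{p^i})=0$ for all $i$. Hence
$\Br(\KU_{\Z/p^k})$ is a $2$-group.
\end{proof}

\begin{Rem}\label{Rem:Borel}
Let $G\neq1$ be cyclic with $p$ odd. The group $[BG,\br(K)]$ is uncountable,
as it contains $[BG,\tau_{\geq6}\Sigma^2K]$. Each of its elements is the
twist of an Azumaya $K$-algebra with an action of $G$, by the induction
argument in the proof of Lemma~\ref{Lem:hW}. Proposition~\ref{Prop:vanish}
says that only the zero twist comes from an Azumaya $\KU_G$-algebra. Thus all
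the classes in Theorem~\ref{Thm:main} are killed by passage to $p$-adic Borel
K-theory.
\end{Rem}

\begin{Rem}\label{Rem:limits}
For an arbitrary $p$-group, our argument shows that the twists of Azumaya
$\KU_G$-algebras lie in the finite group $\Ker\lambda$, but it does not say
which elements of $\Ker\lambda$ occur. In the cyclic case we used the
vanishing of the odd integral cohomology of $G$. Odd order was used to
discard $H^1(G;\Z/2)$ and $H^2(G;\Z/2)$, and to pass from $2a=0$ to $a=0$.
For groups which are not of prime power order, the $p$-completion of $\KU_G$
is no longer Borel complete, so Sections~\ref{sec:perm} and~\ref{sec:twists}
do not apply as they stand.
\end{Rem}

\end{document}
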